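\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\e{\mathbf e}

\begin{document}

\title{Distribution of the Least Binary Weight of the Multiples of an Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w(n)$ be the least number of ones in the binary expansion of a
positive multiple of $n$. We determine the rate of decay of the
distribution of $w$. Uniformly for $x\ge 2^K$, the number of $n\le x$
with $w(n)\ge K$ is
$$
2^{-K+o(K)}\,x \qquad (K\to\infty).
$$
Thus, up to the factor $2^{o(K)}$, these integers are no more numerous
than the multiples of $2^K-1$. As an application, at most
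$x^{0.7729\ldots+o(1)}$ integers $n\le x$ are sturdy in the sense of
Stolarsky, that is, have no multiple with fewer ones than $n$ itself.
\end{abstract}

\section{Introduction}

We write $s(n)$ for the number of ones in the binary expansion of an
integer $n\ge 0$, and we put
$$
w(n)=\min_{j\ge 1}s(jn)\qquad(n\ge 1).
$$
Plainly $w(n)\le s(n)$ and $w(2n)=w(n)$, and $w(d)\le w(n)$ whenever
$d\mid n$. The true size of $w(n)$ is harder to see, since it depends on
the additive structure of the powers of $2$ modulo $n$. Following
Stolarsky~\cite{Stol}, we call $n$ \emph{sturdy} if $w(n)=s(n)$. We study
the counting functions
\begin{eqnarray*}
W(x,K)&=&\#\{n\le x~:~w(n)\ge K\},\\
S(x)&=&\#\{n\le x~:~n~\text{is sturdy}\}.
\end{eqnarray*}

There is one classical reason for $w(n)$ to be large: every positive
multiple of $2^K-1$ has at least $K$ ones. Hence $W(x,K)\gg 2^{-K}x$ for
$x\ge 2^K$. We show that all other reasons together contribute little
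more. More precisely, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\begin{equation}
\label{eq:main}
W(x,K)=2^{-K+O(K/(\log\log K)^{1/4})}\,x\qquad(K\ge 16,\ x\ge 2^K).
\end{equation}
This covers the whole range, from bounded $K$ up to $K=\log_2x$.

For a \emph{prime} $p$, the size of $w(p)$ is closely tied to Waring's
problem modulo $p$. Ska{\l}ba~\cite{Skal} conjectured that almost all
primes divide a number $2^a+2^b+1$, and Elsholtz~\cite{Els} proved that
$w(p)\le 7$ for almost all primes. For composite $n$, the exponential sum
bound of Bourgain~\cite{Bour} controls $w(n)$ if the order of $2$ modulo
every divisor $d$ of $n$ is at least a fixed power of $d$. The main
difficulty in~\eqref{eq:main} comes from the moduli for which this fails.

As for sturdy numbers, the estimate $S(x)=o(x)$ follows from the work of
Schmidt~\cite{Schmidt} on the joint distribution of digit sums of
multiples; see also~\cite{Schmid}, and~\cite{CLMSW} for computational
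aspects. We know of no earlier bound that saves a power of $x$.
From~\eqref{eq:main} we deduce $S(x)\le x^{0.7729\ldots+o(1)}$. Here,
unlike in~\eqref{eq:main}, we do not find the exact exponent: our lower
bound is $x^{0.5283\ldots}$ (see Theorem~\ref{thm:sturdy}).

Since $w$ is monotone under divisibility, it is enough to count the
integers $m$ that are minimal with $w(m)\ge K$. If $m$ is large in terms
of $K$, we remove one prime from $m$ and apply the bound of Bourgain,
Glibichuk and Konyagin~\cite{BGK}. This shows that the Carmichael function
of $m$ is usually abnormally small, which is rare. If $m$ is small, we
count the solutions of a symmetric congruence in powers of $2$ on average
over the modulus, as is done for prime moduli by Banks, Garaev, Luca and
Shparlinski in the proof of~\cite[Lemma~9]{BGLS}. This shows only that
sparse integers fill \emph{many} residue classes. The key step,
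Lemma~\ref{lem:key}, turns such information into a sparse multiple with
essentially no loss. It can be viewed as a finite form of the growth of
entropy under convolution found by Lindenstrauss, Meiri and
Peres~\cite{LMP}, combined with a coupling in the style of
Marton~\cite{Mart}.

All constants implied by $O$, $\ll$ and $\gg$ are absolute. The letter $p$
always denotes a prime, $\log$ is the natural logarithm, and $\log_2$ is
the logarithm to base $2$. We write $\omega(n)$ for the number of distinct
prime factors of $n$, and $\varphi$ and $\lambda$ for the \emph{Euler} and
\emph{Carmichael functions}. For odd $p$, we let $t_p$ be the
multiplicative order of $2$ modulo $p$. The inequality
$s(a+b)\le s(a)+s(b)$ is used without comment. In particular, a sum of $k$
powers of $2$, distinct or not, has at most $k$ ones.

\section{Preliminary Results}

\subsection{Arithmetic Estimates}

We start with a standard bound for integers with many prime factors.

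\begin{lemma}
\label{lem:omega}
There is an absolute constant $c>0$ such that, for $x\ge 16$ and every
integer $r\ge 1$,
$$
\#\{m\le x~:~\omega(m)\ge r\}\le x\left(\frac{c\log\log x}{r}\right)^r.
$$
\end{lemma}

\begin{proof}
Each such $m$ is divisible by a product of $r$ distinct primes, so their
number is at most $x\big(\sum_{p\le x}1/p\big)^r/r!$. Now apply the
\emph{Mertens formula} and the inequality $r!\ge(r/e)^r$.
\end{proof}

Small values of $\lambda$ have been studied in~\cite{FPS}. We need the
following estimate, in which the factor $\log\log\log x$ is essential for
our argument.

\begin{lemma}
\label{lem:lambda}
For large $x$, the number of odd $m\le x$ with
$\varphi(m)/\lambda(m)>x^{1/32}$ is at most
$$
x\exp\left(-\frac{\log x\,\log\log\log x}{300\log\log x}\right).
$$
\end{lemma}

\begin{proof}
Put
$$
X=\log x,\qquad \beta=\frac{\log\log X}{2\log X},\qquad
r=\left\lfloor\frac{\beta X}{128\log X}\right\rfloor .
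$$
By Lemma~\ref{lem:omega}, at most $x\exp(-(1+o(1))\beta X/128)$ integers
$m\le x$ have $\omega(m)>r$.

Let $\Lambda\le x$ be a positive integer. Since $X^\beta=\sqrt{\log X}$
and $\omega(\Lambda)\le 2X$, we have
$$
\sum_{p\mid\Lambda}p^{\beta-1}\le X^\beta\sum_{p\le X}\frac1p+2X^\beta
\ll\sqrt{\log X}\,\log\log X .
$$
Hence $\sum_{d\mid\Lambda}d^{\beta-1}\le
\prod_{p\mid\Lambda}(1-p^{\beta-1})^{-1}=X^{o(1)}$, uniformly in
$\Lambda$. The function $\varphi$ is injective on the primes, and also on
the higher prime powers. Therefore, if $q$ runs over prime powers,
\begin{equation}
\label{eq:onestep}
\sum_{q\le x}\frac{\gcd(\varphi(q),\Lambda)^\beta}{q}
\le 2\sum_{v\le x}\frac{\gcd(v,\Lambda)^\beta}{v}
\le 2(1+X)\sum_{d\mid\Lambda}d^{\beta-1}\le X^2 .
\end{equation}
If $m=q_1\cdots q_j$ is a product of pairwise coprime odd prime powers,
then
$$
\frac{\varphi(m)}{\lambda(m)}
=\prod_{i=1}^j\gcd\big(\varphi(q_i),\lambda(q_1\cdots q_{i-1})\big).
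$$
Summing over $q_j,q_{j-1},\ldots,q_1$ in turn by~\eqref{eq:onestep}, we
obtain
$$
\sum_{\substack{m\le x,\ m\text{ odd}\\ \omega(m)\le r}}
\frac1m\left(\frac{\varphi(m)}{\lambda(m)}\right)^\beta
\le\sum_{j=0}^rX^{2j}\le 2\exp(\beta X/64).
$$
Thus at most $2x^{1-\beta/32}\exp(\beta X/64)=2x\exp(-\beta X/64)$ of the
integers in question have $\omega(m)\le r$. For large $x$ the total is at
most $x\exp(-\beta X/150)$, which is the stated bound.
\end{proof}

\subsection{Estimates for Sums of Powers of Two}

Put $\e(z)=\exp(2\pi iz)$. Bourgain, Glibichuk and Konyagin~\cite{BGK}
proved that for every $\delta>0$ there is $\gamma>0$ such that
\begin{equation}
\label{eq:BGK}
\max_{a\in\F_p^*}\left|\sum_{u\in\cU}\e(au/p)\right|\le p^{-\gamma}\,\#\cU
\end{equation}
for every prime $p$ and every subgroup $\cU\subseteq\F_p^*$ with
$\#\cU\ge p^\delta$. We use this only through the next statement.

\begin{lemma}
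\label{lem:waring}
There is an absolute constant $k_0$ with the following property. If
$k\ge k_0$, if $c_1,\ldots,c_k\in\F_p^*$, and if $\cU\subseteq\F_p^*$ is a
subgroup with $\#\cU\ge p^{1/6}$, then $c_1u_1+\cdots+c_ku_k=0$ for some
$u_1,\ldots,u_k\in\cU$.
\end{lemma}

\begin{proof}
Take $\delta=1/6$ in~\eqref{eq:BGK}, and let $k\ge 1/\gamma$. The number
of solutions is
$$
\frac1p\sum_{a\in\F_p}\prod_{i=1}^k\sum_{u\in\cU}\e(ac_iu/p)
\ge\frac{(\#\cU)^k}{p}\left(1-(p-1)p^{-k\gamma}\right)>0.\qedhere
$$
\end{proof}

Let $R_k(m)$ be the number of residue classes modulo $m$ that contain a
positive integer $a$ with $s(a)=k$. The following lemma adapts the
averaging argument from the proof of~\cite[Lemma~9]{BGLS} to an arbitrary
set of composite moduli.

\begin{lemma}
\label{lem:average}
Let $N\ge 1$ and $k\ge r\ge 1$ be integers, and put
$$
L=k\,2^{\lceil N/k\rceil}\qquad\text{and}\qquad D=(eL/r)^r .
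$$
Let $\cN$ be a nonempty set of positive integers $m<2^N$, each with
$\omega(m)\le r$. Then $R_k(m)\ge\#\cN/(2D)$ for some $m\in\cN$.
\end{lemma}

\begin{proof}
Let $\cA=\{a<2^L~:~s(a)=k\}$ and $A=\#\cA$. Then
$$
A=\binom Lk\ge(L/k)^k\ge 2^N\ge\#\cN .
$$
A nonzero integer $\Delta$ with $|\Delta|<2^L$ is divisible by at most $L$
prime powers. A divisor $m\in\cN$ of $\Delta$ is a product of at most $r$
of them. Hence $\Delta$ has at most $\sum_{j\le r}\binom Lj\le D$ divisors
in $\cN$.

Let $E_m$ be the number of pairs $(a,a')\in\cA^2$ with
$a\equiv a'\pmod m$. Separating the pairs with $a=a'$, we find that
$$
\sum_{m\in\cN}E_m\le A\,\#\cN+A^2D\le 2A^2D .
$$
So $E_m\le 2A^2D/\#\cN$ for some $m\in\cN$. The \emph{Cauchy inequality}
gives $R_k(m)\ge A^2/E_m$, and the lemma follows.
\end{proof}

We measure entropy in bits, and we write
$$
h(y)=-y\log_2y-(1-y)\log_2(1-y)
$$
for the \emph{binary entropy function}. It satisfies
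\begin{equation}
\label{eq:entropy}
h\left(\frac{1+\theta}{2}\right)\le\sqrt{1-\theta^2}\qquad(0\le\theta\le1);
\end{equation}
see~\cite{Tops}, where this is proved with the exponent $1/\log 4$ in
place of $1/2$.

We now come to the key step. Roughly speaking, if the sparse integers fall
short of filling all classes modulo $m$ by a factor $2^T$, then about $T$
further ones suffice to reach the zero class. It is important that the
bound does not involve $N$.

\begin{lemma}
\label{lem:key}
Let $N,k,T\ge 1$ and $C\ge 8$ be integers. If $m<2^N$ is odd and
$R_k(m)\ge 2^{N-T}$, then
$$
w(m)\le\left(1+\frac{32}{\sqrt C}\right)T+3Ck .
$$
\end{lemma}

\begin{proof}
Since $w(m)\le N$, we may assume that $J=N-T$ is positive. Let $\cB$ be
the set of $b\in\{0,\ldots,m-1\}$ such that $m\mid a+b$ for some $a\ge1$
with $s(a)=k$. Then $\#\cB=R_k(m)$. Our aim is to find $2C$ elements of
$\cB$ whose sum has few ones among its lowest $J$ digits.

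\emph{Step 1: the digits of a random element of $\cB$.}
Doubling modulo $m$ permutes $\cB$. Hence so does its inverse $\tau$, given
by $\tau(b)=b/2$ for even $b$ and $\tau(b)=(b+m)/2$ for odd $b$. Let $b$ be
uniformly distributed on $\cB$, and let $\varepsilon_j\in\{0,1\}$ be the
parity of $\tau^j(b)$. The sequence $\varepsilon_0,\varepsilon_1,\ldots$ is
stationary, so the conditional entropies
$$
\eta_j=H(\varepsilon_j\mid\varepsilon_0,\ldots,\varepsilon_{j-1})
$$
satisfy $1\ge\eta_0\ge\eta_1\ge\cdots$. By induction,
$$
2^j\tau^j(b)=b+m\sum_{i<j}\varepsilon_i2^i .
$$
As $m$ is odd, the residue of $b$ modulo $2^j$ and the vector
$(\varepsilon_0,\ldots,\varepsilon_{j-1})$ determine each other. Therefore
$\eta_j$ is also the conditional entropy of the $j$th binary digit of $b$
(the coefficient of $2^j$) given the lower digits. In particular,
$$
\eta_0+\cdots+\eta_{N-1}=\log_2\#\cB\ge N-T .
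$$
By monotonicity, for $0\le j<N$ we have
$$
(N-j)(1-\eta_j)\le\sum_{i=j}^{N-1}(1-\eta_i)\le T .
$$

Given the lower digits of $b$, let $(1\pm\theta_j(b))/2$ be the conditional
probabilities of the two values of the $j$th digit, where
$\theta_j(b)\ge0$. Put $\rho_j=\E\,\theta_j(b)$. By~\eqref{eq:entropy} and
concavity, $\eta_j\le\sqrt{1-\rho_j^2}$. Thus
$$
\rho_j^2\le 1-\left(1-\frac{T}{N-j}\right)^2\qquad(0\le j<J).
$$
We compare the sum with an integral, substitute $y=1-1/v$, and use
$C/2-2\ge C/4$. This gives
\begin{equation}
\label{eq:rho}
\begin{split}
\sum_{j<J}\rho_j^C
&\le T\int_1^\infty\left(1-(1-1/v)^2\right)^{C/2}dv\\
&=T\int_0^1(1+y)^2(1-y^2)^{C/2-2}\,dy
\le 4T\int_0^\infty e^{-Cy^2/4}\,dy\le\frac{8T}{\sqrt C}.
\end{split}
\end{equation}

\emph{Step 2: a sparse correction.}
Let $b_1,\ldots,b_C$ be independent copies of $b$, and let $Z$ be their
sum. Let $\xi_0,\ldots,\xi_{J-1}$ be uniform on $[0,1]$, independent of
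each other and of the $b_i$. Denote by $\cF_j$ the $\sigma$-algebra
generated by $\xi_0,\ldots,\xi_{j-1}$ and the residues of $b_1,\ldots,b_C$
modulo $2^j$.

We define $e_0,\ldots,e_{J-1}\in\{0,1\}$ recursively, in such a way that
$u_j=\sum_{i<j}e_i2^i$ is $\cF_j$-measurable. Let $z_j$ be the $j$th digit
of the least nonnegative residue of $Z-u_j$ modulo $2^J$. Modulo $2$, it is
the sum of the $j$th digits of $b_1,\ldots,b_C$ and of an
$\cF_j$-measurable integer, which accounts for the carries. Given $\cF_j$,
these $C$ digits are independent, with biases $\theta_j(b_i)$. Hence the
conditional probabilities of the two values of $z_j$ are
$$
\frac{1\pm\Theta_j}{2},\qquad\text{where}\qquad
\Theta_j=\prod_{i=1}^C\theta_j(b_i).
$$
Put $e_j=1$ if $z_j$ takes its more likely value and
$\xi_j<\Theta_j/(1+\Theta_j)$, and put $e_j=0$ otherwise. Then $e_j$ is
$\cF_{j+1}$-measurable, and $\E(e_j\mid\cF_j)=\Theta_j/2$.

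Subtracting $2^j$ changes the $j$th digit and does not affect the lower
ones. Thus the $j$th digit of $Z-u_{j+1}$ is uniformly distributed given
$\cF_j$, and it is not altered at later steps. The lower digits are
$\cF_j$-measurable. It follows that, with $u=u_J$, the integer $Z-u$ is
uniformly distributed modulo $2^J$. Moreover, by independence
and~\eqref{eq:rho},
$$
\E\,s(u)=\frac12\sum_{j<J}\rho_j^C\le\frac{4T}{\sqrt C}.
$$

\emph{Step 3: conclusion.}
By the \emph{Markov inequality}, $s(u)\le 16T/\sqrt C$ with probability at
least $3/4$. So at least three quarters of the classes modulo $2^J$ contain
an integer
$$
b_1+\cdots+b_C-u\qquad\text{with}\qquad b_i\in\cB,\quad u\ge0,\quad
s(u)\le 16T/\sqrt C .
$$
This set of classes meets its negative. Hence there are
$b_1,\ldots,b_{2C}\in\cB$ whose sum $Y$ satisfies
$Y\equiv u+u'\pmod{2^J}$, where $u,u'\ge0$ and $s(u+u')\le32T/\sqrt C$.
The lowest $J$ digits of $Y$ therefore include at most $32T/\sqrt C$ ones.
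Since $Y/2^J<2C\,2^T\le 2^{T+C}$, we obtain
$$
s(Y)\le\frac{32T}{\sqrt C}+T+C .
$$
Finally, choose $a_i\ge1$ with $s(a_i)=k$ and $m\mid a_i+b_i$. Then
$Y+a_1+\cdots+a_{2C}$ is a positive multiple of $m$ with at most
$s(Y)+2Ck$ ones.
\end{proof}

\section{Integers without Sparse Multiples}

Let $\cM_K$ be the set of positive integers $m$ such that $w(m)\ge K$ but
$w(d)<K$ for every divisor $d<m$ of $m$. All elements of $\cM_K$ are odd,
and $w(n)\ge K$ if and only if $n$ has a divisor in $\cM_K$.

\begin{theorem}
\label{thm:upper}
For every sufficiently large integer $K$ we have
\begin{equation}
\label{eq:recip}
\sum_{m\in\cM_K}\frac1m\le 2^{-K+O(K/(\log\log K)^{1/4})}.
\end{equation}
Consequently, uniformly for $x\ge1$ and integers $K\ge16$,
$$
W(x,K)\le 2^{-K+O(K/(\log\log K)^{1/4})}\,x .
$$
\end{theorem}

\begin{proof}
The second assertion is trivial for bounded $K$, and for large $K$ it
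follows from the first. So let $K$ be large, and put
$$
\ell=\log\log K,\qquad N_0=\frac{2000K\log K}{\ell},\qquad
\sigma_N=\sum_{\substack{m\in\cM_K\\ 2^{N-1}\le m<2^N}}\frac1m .
$$
Since $w(m)\le s(m)$, we have $\sigma_N=0$ for $N<K$.

Suppose first that $K\le N\le N_0$. Put
$$
r=\lceil K/\log K\rceil,\qquad k=\lceil K\ell^{-3/4}\rceil,\qquad
C=\lceil\ell^{1/2}\rceil ,
$$
so that $k\ge r$ and $C\ge8$. By Lemma~\ref{lem:omega}, the number of
$m<2^N$ with $\omega(m)>r$ is at most
\begin{equation}
\label{eq:manyprimes}
2^N\exp(-(1+o(1))K)\le 2^{N-K}.
\end{equation}
Let $\cN$ be the set of $m\in\cM_K$ with $m<2^N$ and $\omega(m)\le r$, and
assume that it is not empty. In the notation of Lemma~\ref{lem:average},
$$
\log D\ll r\left(\frac Nk+\log\frac{ek}{r}\right)
\ll\frac{K}{\log K}\left(\frac{\log K}{\ell^{1/4}}+\ell\right)
\ll K\ell^{-1/4}.
$$
By that lemma, some $m\in\cN$ satisfies $R_k(m)\ge2^{N-T}$, where
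$$
T=\left\lceil N-\log_2\#\cN+\log_2(2D)\right\rceil\ge1 .
$$
Lemma~\ref{lem:key} now yields
$$
K\le w(m)\le\left(1+O(\ell^{-1/4})\right)T+O(K\ell^{-1/4}).
$$
Hence $T\ge K-O(K\ell^{-1/4})$, and so
$$
\#\cN\le 2^{N-K+O(K\ell^{-1/4})}.
$$
Together with~\eqref{eq:manyprimes}, this gives
$\sigma_N\le 2^{-K+O(K\ell^{-1/4})}$. Since $\log N_0\ll\log K$, we
conclude that
\begin{equation}
\label{eq:small}
\sum_{N\le N_0}\sigma_N\le 2^{-K+O(K\ell^{-1/4})}.
\end{equation}

We turn to the range $N>N_0$, where we use minimality. We claim that if
$m\in\cM_K$, and if $p$ is a prime with $p\mid m$, $p^2\nmid m$ and
$t_p\ge p^{1/3}$, then
\begin{equation}
\label{eq:gcd}
\gcd\big(p-1,\lambda(m/p)\big)>p^{1/6}.
\end{equation}
Suppose not, and put $\Lambda=\lambda(m/p)$. The subgroup of $\F_p^*$
generated by $2^\Lambda$ has order $t_p/\gcd(t_p,\Lambda)\ge p^{1/6}$. By
minimality, $m/p$ has a positive multiple with at most $K-1$ ones. Multiply
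it by $2^K$, and split terms by the rule $2^a=2^{a-1}+2^{a-1}$. This
produces integers $a_1,\ldots,a_{K-1}\ge0$ with
$$
2^{a_1}+\cdots+2^{a_{K-1}}\equiv0\pmod{m/p}.
$$
By Lemma~\ref{lem:waring}, there are integers $v_i\ge0$ such that
$$
2^{a_1+\Lambda v_1}+\cdots+2^{a_{K-1}+\Lambda v_{K-1}}\equiv0\pmod p .
$$
As $2^\Lambda\equiv1\pmod{m/p}$, this sum is also divisible by $m/p$, and
hence by $m$. Thus $w(m)<K$, a contradiction. This proves~\eqref{eq:gcd}.

Put $y=2^N$, and let $m\in\cM_K$ with $y/2\le m<y$. Write $m=m_1m_2$, where
$m_2$ is the product of the primes $p$ to which~\eqref{eq:gcd} applies.
Every prime $p\mid m_1$ satisfies $p^2\mid m_1$ or $t_p<p^{1/3}$. The
primes $p\le z$ with $t_p<p^{1/3}$ all divide
$\prod_{1\le t\le z^{1/3}}(2^t-1)$, so there are at most $z^{2/3}$ of them.
Hence the sum of $p^{-3/4}$ over these primes converges, and an Euler
product shows that $\sum m_1^{-3/4}\ll1$, the sum being over all possible
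values of $m_1$. Therefore only $O(y^{7/8})$ of our integers $m$ have
$m_1>y^{1/2}$.

For the others we have $m_2>y^{3/8}$, and~\eqref{eq:gcd} gives
$$
\prod_{q}\gcd\big(\varphi(q),\lambda(m/q)\big)\ge m_2^{1/6}>y^{1/16},
$$
where $q$ runs over the prime powers exactly dividing $m$. This product
divides $(\varphi(m)/\lambda(m))^2$. Indeed, suppose that a given prime
occurs in the numbers $\varphi(q)$ with exponents
$\nu_1\ge\nu_2\ge\cdots$, where we pad the list with zeros. Its exponent in
$\varphi(m)/\lambda(m)$ is $\sum_{i\ge2}\nu_i$, while its exponent in the
product is $\nu_2+\sum_{i\ge2}\nu_i$. Consequently,
$\varphi(m)/\lambda(m)>y^{1/32}$, and Lemma~\ref{lem:lambda} shows that
$$
\sigma_N\ll\exp(-f(N)),\qquad\text{where}\qquad
f(N)=\frac{N\log\log N}{500\log N}.
$$
The function $f$ is eventually increasing, and $f(N_0)=(4+o(1))K$. So for
$N>N_0$ we have both $f(N)\ge2K$ and $f(N)\ge4\log N$. Hence
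$$
\sum_{N>N_0}\sigma_N\ll e^{-K}\sum_{N>N_0}N^{-2}\ll 2^{-K}.
$$
Adding this to~\eqref{eq:small}, we obtain~\eqref{eq:recip}.
\end{proof}

The bound of Theorem~\ref{thm:upper} is sharp apart from the error term in
the exponent. This follows from the well known equality $w(2^K-1)=K$
(see~\cite{Stol}), whose short proof we include.

\begin{theorem}
\label{thm:lower}
For every integer $K\ge2$ we have $w(2^K-1)=K$, and
$$
W(x,K)\ge 2^{-K-1}x\qquad(x\ge2^K).
$$
\end{theorem}

\begin{proof}
Among the nonempty sums of powers of $2$ that are divisible by $2^K-1$,
take one with the fewest terms, and reduce its exponents modulo $K$. The
reduced exponents are distinct, since two equal terms could be merged. The
sum therefore lies between $1$ and $2^K-1$. So it equals $2^K-1$ and has
$K$ terms. It follows that
$W(x,K)\ge\lfloor x/(2^K-1)\rfloor\ge2^{-K-1}x$.
\end{proof}

\begin{cor}
\label{cor:consequences}
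\begin{itemize}
\item[(i)] For every large $K$, the integers $n$ with $w(n)\ge K$ have a
natural density, and it equals $2^{-K+o(K)}$ as $K\to\infty$.
\item[(ii)] For fixed $0<\kappa<1$, the number of $n\le x$ with
$w(n)\ge\kappa\log_2x$ is $x^{1-\kappa+o(1)}$.
\item[(iii)] For fixed $z>1$, the mean value $x^{-1}\sum_{n\le x}z^{w(n)}$
is bounded as $x\to\infty$ if and only if $z<2$.
\end{itemize}
\end{cor}

\begin{proof}
The multiples of finitely many elements of $\cM_K$ form a periodic set. The
multiples of the remaining elements have upper density at most the
corresponding tail of the convergent series~\eqref{eq:recip}. So the
density in~(i) exists. Its size, and the estimate in~(ii), follow from
Theorems~\ref{thm:upper} and~\ref{thm:lower}. So does~(iii), in view of the
identity
$$
\sum_{n\le x}z^{w(n)}=\lfloor x\rfloor+(z-1)\sum_{K\ge1}z^{K-1}W(x,K).
\qedhere
$$
\end{proof}

\section{Sturdy Numbers}

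\begin{theorem}
\label{thm:sturdy}
Let $\kappa=0.2270\ldots$ be the solution of $h(\kappa)=1-\kappa$ in
$(0,1/2)$. Then, as $x\to\infty$,
$$
x^{(\log_23)/3}\ll S(x)\le x^{1-\kappa+o(1)}.
$$
\end{theorem}

\begin{proof}
Define the integer $N$ by $2^{N-1}\le x<2^N$. The number of $n<2^N$ with
$s(n)\le\kappa N$ is at most
$$
\sum_{j\le\kappa N}\binom Nj\le2^{h(\kappa)N}\ll x^{1-\kappa}.
$$
Every other sturdy number $n\le x$ has $w(n)=s(n)>\kappa\log_2x$. By
Corollary~\ref{cor:consequences}(ii), there are at most
$x^{1-\kappa+o(1)}$ such integers.

For the lower bound, put $K=\lfloor(\log_2x)/3\rfloor$ and consider the
$3^K$ distinct integers
$$
n=\sum_{i=0}^{K-1}2^{i+Kj_i},\qquad j_0,\ldots,j_{K-1}\in\{0,1,2\}.
$$
Each of them is less than $2^{3K}\le x$, has $s(n)=K$, and is divisible by
$2^K-1$. By Theorem~\ref{thm:lower}, they are all sturdy.
\end{proof}

\section{Open Questions}

Theorem~\ref{thm:upper} counts the integers with $w(n)\ge K$ but does not
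describe them. Is it true that $w(n)\ge\kappa\log_2n$ forces $n$ to have a
divisor $d\ge n^{c}$ modulo which $2$ has order at most $c^{-1}\log n$,
where $c>0$ depends only on $\kappa$? A structural result of this kind
appears to be needed to close the gap in Theorem~\ref{thm:sturdy}. In
particular, we do not know whether
$$
S(x)=x^{(\log_23)/3+o(1)}.
$$
It would also be interesting to reduce the error term in~\eqref{eq:main},
and to extend Lemma~\ref{lem:key} to composite bases, where a digit may be
confined to a coset of a proper subgroup.

\end{document}
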